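\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate,hyperref}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\dist}{\mathrm{dist}}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand{\s}{\mathbb S}
\newcommand\HH{\mathcal H}
\newcommand\CC{\mathcal C}
\newcommand\TT{\mathcal T}

\title{Positivity of random waves on long curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the probability that a monochromatic random wave stays above a subcritical level along some curve of diameter $R$. Muirhead, Rivera and Vanneuville asked whether, for the random plane wave, this probability decays exponentially in $R$. We prove that it does not, at any level: it lies between $\exp(-CR^{3/4}\log R)$ and $\exp(-cR^{1/2})$. In higher dimensions we find the order of its logarithm throughout the strongly subcritical regime. The order is $R/\log R$ in dimension three and $R$ in dimensions four and higher.
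\end{abstract}

\maketitle

\section{Introduction}
The geometry of random superpositions of plane waves has attracted much attention since Berry \cite{B} proposed them as a model for chaotic eigenfunctions. The \emph{monochromatic random wave} on $\R^d$, $d\ge2$, is the smooth centred Gaussian field $f$ with covariance
\begin{equation}\label{eq:K}
\E\big(f(x)f(y)\big)=K(x-y),\qquad K(x)=\int_{\s^{d-1}}e^{i\omega\cdot x}\,d\mu(\omega),
\end{equation}
where $\mu$ is the uniform probability measure on the unit sphere. For $d=2$ it is called the random plane wave. The kernel $K$ is the scaling limit of spectral projection kernels in short windows on a compact manifold; see Canzani-Hanin \cite{CH}.

Bogomolny-Schmit \cite{BS1, BS2} predicted that the nodal domains of the random plane wave behave like critical Bernoulli percolation, and the sets $\{f\ge\ell\}$ with $\ell\ne0$ like non-critical percolation. A basic feature of subcritical Bernoulli percolation is that connection probabilities decay exponentially with the distance. For positively correlated Gaussian fields with integrable covariance, exponential decay was proved under regularity assumptions by Rivera-Vanneuville \cite{RV}, Muirhead-Vanneuville \cite{MV} and Severo \cite{Se}.

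The kernel \eqref{eq:K} is neither positive nor integrable. Nevertheless, Muirhead-Rivera-Vanneuville \cite{MRV} proved that the critical level of the random plane wave is zero. They showed that for $\ell>0$ the set $\{f\ge\ell\}$ crosses a square of side $R$ with probability at most $C\exp(-c\sqrt{\log R})$. They suspected that the true decay is exponential and posed this as an open question \cite[\S1.3 and \S1.5.3]{MRV}. For later work on the off-critical regime, see Muirhead \cite{M} and, on the sphere, Muirhead-Wigman \cite{MW}.

There is a good reason to expect a positive answer. Goswami-Rodriguez-Severo \cite{GRS} and Muirhead-Severo \cite{MS} studied the Gaussian free field and fields with positive, slowly decaying covariance. There the rate of decay is given by the capacity of a segment of length $R$, that is, by the least squared Cameron-Martin norm of a function which is at least $1$ on the segment. Because $K$ oscillates, this capacity is of order $R$ for the monochromatic wave in every dimension.

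In this paper we show that the answer is negative. We first fix the quantities to be estimated.

\begin{defn}[Connection probabilities]
Let $\theta_\ell(R)$ be the probability that $\{f\ge\ell\}$ contains a path from $B(0,1)$ to $\partial B(0,R)$. Let $\pi_\ell(r)$ be the probability that $\{f\ge\ell\}$ contains a path of diameter $r$ starting in $[0,r]^d$. Set
$$\ell_*=\inf\Big\{\ell:\liminf_{r\to\infty}\pi_\ell(r)=0\Big\}.$$
The levels $\ell>\ell_*$ are called strongly subcritical.
\end{defn}

In the plane every $\ell>0$ is strongly subcritical by \cite{MRV}; see Theorem \ref{thm:MRV} below. Our first result answers the question of \cite{MRV}.

\begin{thm}[Failure of exponential decay in the plane]\label{thm:plane}
Let $d=2$ and $\ell>0$. There are $c,C>0$, depending on $\ell$, such that for all large $R$,
$$\exp\big(-CR^{3/4}\log R\big)\le\theta_\ell(R)\le\exp\big(-cR^{1/2}\big).$$
The same bounds hold for the probability that $\{f\ge\ell\}$ crosses $[0,R]^2$ from left to right.
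\end{thm}

In higher dimensions the existence of a subcritical phase is due to Muirhead \cite{M}. Here our upper and lower bounds match.

\begin{thm}[Rates of decay in higher dimensions]\label{thm:higher}
Let $d\ge3$. Then $\ell_*<\infty$. For every $\ell>\ell_*$ there are $c,C>0$ such that the following hold for all large $R$.
\begin{enumerate}[(i).]
\item If $d=3$, then
$$\exp\left(-\frac{CR}{\log R}\right)\le\theta_\ell(R)\le\exp\left(-\frac{cR}{\log R}\right).$$
\item If $d\ge4$, then $\exp(-CR)\le\theta_\ell(R)\le\exp(-cR)$.
\end{enumerate}
The lower bounds hold for every $\ell\in\R$. In particular, $\theta_\ell(R)$ decays exponentially at some level if and only if $d\ge4$.
\end{thm}

Our starting point is the method of Han-Tacy \cite{HT} for uniform equidistribution of random waves on small balls. They bound the Lipschitz norm of a local functional by the largest mass that a normalised deterministic wave can place on a ball. Concentration of measure and a covering then control all balls at once. We replace the ball by an unknown curve, and we repeat the concentration and covering steps along a sequence of scales. This gives all the upper bounds, without any decoupling inequality or finite range approximation.

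The method reduces the problem to a deterministic one: how large can a normalised wave be along an entire curve? Let $\HH$ be the Hilbert space of functions
$$h(x)=\int_{\s^{d-1}}g(\omega)e^{i\omega\cdot x}\,d\mu(\omega),\qquad\|h\|=\|g\|_{L^2(\mu)}.$$
The lower bounds in dimensions two and three come from the following construction.

\begin{thm}[Positive waves on long curves]\label{thm:curve}
Let $d\in\{2,3\}$. For all large $R$ there are a real-valued $h\in\HH$ and a path of diameter at least $R$ on which $h\ge1$, such that
$$\|h\|^2\le\begin{cases}CR^{3/4}&\text{if }d=2,\\ CR/\log R&\text{if }d=3.\end{cases}$$
\end{thm}

\begin{rmk}\hfill
\begin{enumerate}[(1).]
\item The path cannot be straight. The Fourier transform of the uniform probability measure on a segment of length $R$ has squared $L^2(\mu)$ norm $O(R^{-1})$. So $h\ge1$ on the segment forces $\|h\|^2\ge cR$.
\item The bound for $d=3$ is optimal, by Lemma \ref{lem:mass}. In the plane we do not determine the exponent of $R$ in $-\log\theta_\ell(R)$; we only confine it to $[1/2,3/4]$. For $d\ge3$ we do not address whether $\ell_*$ equals the percolation threshold.
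\end{enumerate}
\end{rmk}

Let us describe the construction. A long thin beam has small norm. Its crests lie across the beam, so a positive path can move sideways but cannot advance. We cross this beam with thinner beams, and those with still thinner ones, in three directions whose unit vectors sum to zero. Where all three overlap, the positive set contains a honeycomb, which joins each crest to the next.

The arrangement of the beams is modelled on the Venetian blind construction of geometric measure theory (see Falconer \cite{F}), and was suggested by the existence of tube-null fractal curves (see Harangi \cite{Ha}). In dimension three a straight beam gains nothing, and we use beams that follow a sum of helices. The logarithm that they gain is the one behind the failure of the endpoint Strichartz estimate, which Montgomery-Smith \cite{Mo} proved using Brownian paths.

We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ when this holds in both directions. Implicit constants never depend on $R$ or on the other length scales.

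\section{Preliminaries}\label{sec:pre}
In \S\ref{sec:spec} we collect estimates for waves whose frequencies lie in a small cap. In \S\ref{sec:prob} we state the results from probability that we use.

\subsection{Spectral estimates}\label{sec:spec}
Translations and complex conjugation preserve the norm of $\HH$. We have
\begin{equation}\label{eq:rk}
h(x)=\langle h,K(\cdot-x)\rangle\quad\text{and}\quad|K(x)|\lesssim(1+|x|)^{-\frac{d-1}{2}}.
\end{equation}
Fix a unit vector $e$ and write $x=ue+y$ with $y\in e^\perp$. For $\xi\in e^\perp$ with $|\xi|\le1/2$, let $\Omega(\xi)=1-\sqrt{1-|\xi|^2}$. To a smooth function $a$ supported in this ball we associate
\begin{align}
A(x)&=\int a(\xi)e^{i(\xi\cdot y-\Omega(\xi)u)}\,d\xi,\label{eq:A}\\
A^*(x)&=|\s^{d-1}|\int|a(\xi)|^2\sqrt{1-|\xi|^2}\,e^{i(\xi\cdot y-\Omega(\xi)u)}\,d\xi.\label{eq:Astar}
\end{align}
Parametrising the cap around $e$ by $\xi$, we see that $V=Ae^{iu}$ belongs to $\HH$ and
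\begin{equation}\label{eq:corr}
|\langle V(\cdot+x),V\rangle|=|A^*(x)|.
\end{equation}
We call $A$ the envelope of $V$.

For $w$ large let $\Omega_w(\xi)=w^2\Omega(\xi/w)$, and let $\Omega_\infty(\xi)=|\xi|^2/2$. Given $\psi\in C_c^\infty(e^\perp)$ supported in $|\xi|\le2$, set
$$\Psi_w(\tau,\eta)=\int\psi(\xi)e^{i(\xi\cdot\eta-\tau\Omega_w(\xi))}\,d\xi.$$
As $w\to\infty$, $\Omega_w\to\Omega_\infty$ with all derivatives on $|\xi|\le2$. Stationary and non-stationary phase \cite[\S7.7]{Ho} therefore give the following.

\begin{lemma}\label{lem:phase}
These estimates hold uniformly for large $w$, and for $\psi$ in a bounded subset of $C^\infty$.
\begin{enumerate}[(i).]
\item For every $p$,
$$|\Psi_w(\tau,\eta)|\lesssim_p(1+|\tau|)^{-\frac{d-1}{2}}\left(1+\frac{|\eta|}{1+|\tau|}\right)^{-p}.$$
\item Let $d=3$ and fix a small $\delta>0$. Suppose that $|\psi|\le1$ and that $\psi$ is supported in $\big||\xi|-1\big|\le\delta$. Then $|\Psi_w(\tau,\eta)|\le10/|\tau|$ for all large $|\tau|$. Outside the cone $\big||\eta|-|\tau|\big|\le2\delta|\tau|$ we have
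$$|\Psi_w(\tau,\eta)|\lesssim_\delta(1+|\tau|+|\eta|)^{-2}.$$
\end{enumerate}
\end{lemma}

\subsection{Probabilistic estimates}\label{sec:prob}
The real-valued elements of $\HH$ form the Cameron-Martin space of $f$. We call a continuous functional $X$ on $C(\R^d)$ \emph{$\sigma$-Lipschitz} if $|X(g+h)-X(g)|\le\sigma\|h\|$ for all $g\in C(\R^d)$ and all real $h\in\HH$. For the next theorem see Ledoux \cite{Le} or Bogachev \cite{Bo}.

\begin{thm}[Concentration of measure]\label{thm:conc}
If $X$ is $\sigma$-Lipschitz, then for $t>0$,
$$\PP\big(X(f)\ge\E X(f)+t\big)\le\exp\left(-\frac{t^2}{2\sigma^2}\right).$$
If $X_1,\dots,X_J$ are $\sigma$-Lipschitz, then $\E\max_jX_j(f)\le\max_j\E X_j(f)+\sigma\sqrt{2\log J}$.
\end{thm}

In the other direction, the Cameron-Martin formula and the Cauchy-Schwarz inequality give, for every measurable $\mathcal E\subset C(\R^d)$ and every real $h\in\HH$,
\begin{equation}\label{eq:CM}
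\PP(f\in\mathcal E)\ge e^{-\|h\|^2}\,\PP(f+h\in\mathcal E)^2.
\end{equation}
We need one result from percolation theory, and only for the planar upper bound. It is contained in \cite[Theorem 1.7]{MRV}.

\begin{thm}\label{thm:MRV}
Let $d=2$, $\ell>0$ and $a>0$. The probability that $\{f\ge\ell\}$ crosses $[0,r]\times[0,ar]$ from left to right tends to $0$ as $r\to\infty$.
\end{thm}

A path of diameter $r$ starting in $[0,r]^2$ crosses, in the short direction, one of a bounded number of rectangles of size $r/4\times3r$. Hence $\ell_*\le0$ when $d=2$.

\section{Proofs of the upper bounds in Theorems \ref{thm:plane} and \ref{thm:higher}}\label{sec:upper}
In this section implicit constants depend only on $d$. Set $\alpha=\min\{\frac{d-1}{2},\frac32\}$ and
$$I(R)=\begin{cases}R^{1/2}&\text{if }d=2,\\ R/\log R&\text{if }d=3,\\ R&\text{if }d\ge4.\end{cases}$$
Fix $r_0\ge1$ and integers $b_k$ with $2^{k^2}\le b_k\le2^{6k^2}$ for $k\ge1$. Let
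$$N_0=1,\qquad N_k=b_kN_{k-1},\qquad r_k=(1+k^{-2})b_kr_{k-1}.$$
Then $N_kr_0\le r_k\le4N_kr_0$. A path of diameter $r_k$ will be called a \emph{$k$-path}.

Let $\gamma$ be a $k$-path with $k\ge1$, and take two of its points at distance $r_k$. Between them we can fit $b_k$ parallel slabs of width $r_{k-1}$, separated by gaps of width $k^{-2}r_{k-1}$. Each slab contains a subpath of $\gamma$ of diameter $r_{k-1}$. We fix one such choice $\gamma_1,\dots,\gamma_{b_k}$ for every $\gamma$, and call these subpaths the children of $\gamma$. They satisfy
\begin{equation}\label{eq:sep}
\dist(\gamma_i,\gamma_j)\ge\big(|i-j|-1+k^{-2}\big)r_{k-1}\quad\text{for }i\ne j.
\end{equation}
Iterating, we obtain $N_k$ subpaths of diameter $r_0$, the \emph{leaves} of $\gamma$. A $0$-path is its own leaf.

The first lemma limits how large a wave can be along a curve. It takes the place of the small ball mass estimate in \cite[Section 4]{HT}. With a large constant $C_0=C_0(d)$, define $\sigma_0=1$ and
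\begin{equation}\label{eq:sigma}
\sigma_k^2=\frac1{b_k}\bigg(\sigma_{k-1}^2+C_0N_{k-1}^{-\alpha}\Big(k^{2\alpha}+\sum_{m=1}^{b_k}m^{-\alpha}\Big)\bigg).
\end{equation}

\begin{lemma}\label{lem:mass}
Let $x_1,\dots,x_{N_k}$ be points, one on each leaf of a $k$-path. Then for every real $h\in\HH$,
$$\frac1{N_k}\sum_{i=1}^{N_k}|h(x_i)|\le\sigma_k\|h\|.$$
Moreover, $\sigma_k^2\lesssim1/I(N_k)$ for $k\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:rk}, it suffices to show that $g=N_k^{-1}\sum_i\pm K(\cdot-x_i)$ has norm at most $\sigma_k$ for every choice of signs. This is clear for $k=0$. For $k\ge1$ write $g=b_k^{-1}\sum_ig_i$, where $g_i$ is the corresponding average over the leaves of the $i$-th child. By induction $\|g_i\|\le\sigma_{k-1}$. By \eqref{eq:rk}, \eqref{eq:sep} and $r_{k-1}\ge N_{k-1}$,
$$|\langle g_i,g_j\rangle|\lesssim N_{k-1}^{-\alpha}\big(|i-j|-1+k^{-2}\big)^{-\alpha}\quad\text{for }i\ne j.$$
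Summing over $i$ and $j$ gives $\|g\|\le\sigma_k$.

Next, \eqref{eq:sigma} gives
$$N_k\sigma_k^2=1+C_0\sum_{j=1}^kN_{j-1}^{1-\alpha}\Big(j^{2\alpha}+\sum_{m=1}^{b_j}m^{-\alpha}\Big).$$
If $\alpha=1/2$, the $j$-th term is $O(N_j^{1/2})$ and the sum is $O(N_k^{1/2})$. If $\alpha=1$, the $j$-th term is $O(\log b_j)$ and the sum is $O(\log N_k)$. If $\alpha=3/2$, the sum is bounded.
\end{proof}

Fix levels $\ell'<\ell$. For a $0$-path $\gamma$ let
$$Y_0(\gamma)=\min\Big\{\ell-\ell',\ \big(\min_\gamma f-\ell'\big)_+\Big\}.$$
For a $k$-path, let $Y_k(\gamma)$ be the average of $Y_0$ over its leaves. For a cube $Q$ of the grid $r_k\Z^d$, let
$$X_k(Q)=\sup\big\{Y_k(\gamma):\gamma\text{ is a $k$-path starting in }Q\big\},\qquad m_k=\sup_Q\E X_k(Q).$$
By Lemma \ref{lem:mass}, $X_k(Q)$ is a $\sigma_k$-Lipschitz functional of $f$. The functional $X_0$ is a truncated crossing threshold, as in \cite{MRV, M}. Following a path through a tree of subpaths is a standard device of renormalisation; see e.g.\ Sznitman \cite{Sz}.

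We now use a covering to show that the means $m_k$ hardly increase.

\begin{prop}\label{prop:mean}
For $k\ge1$ we have $m_k\le m_{k-1}+Ck\,2^{3k^2-k^3/12}$, where $C$ depends only on $d$.
\end{prop}

\begin{proof}
Write $b=b_k$. For each $k$-path starting in $Q$, record cubes $Q_1,\dots,Q_b$ of the grid $r_{k-1}\Z^d$ in which its children start. At most $(Cb)^{db}$ sequences of cubes arise in this way. The variable $X_k(Q)$ is at most the maximum over these sequences of
$$\overline X=\frac1b\sum_{i=1}^bX_{k-1}(Q_i).$$
Each $\overline X$ has mean at most $m_{k-1}$.

We claim that $\overline X$ is $C\sigma_k$-Lipschitz. Take any $(k-1)$-paths starting in $Q_1,\dots,Q_b$, and form signed averages $g_i$ over their leaves as in Lemma \ref{lem:mass}. We always have $|\langle g_i,g_j\rangle|\le\sigma_{k-1}^2$. When $|i-j|$ exceeds a constant depending on $d$, \eqref{eq:sep} shows that the $i$-th and $j$-th paths are at distance at least $|i-j|r_{k-1}/2$. In that case $|\langle g_i,g_j\rangle|\lesssim(|i-j|N_{k-1})^{-\alpha}$. Comparing with \eqref{eq:sigma}, we get $\|b^{-1}\sum g_i\|\lesssim\sigma_k$, which proves the claim.

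Theorem \ref{thm:conc} now gives $m_k\le m_{k-1}+C\sigma_k\sqrt{b\log b}$. To finish, use $b\le2^{6k^2}$ and $\sigma_k\lesssim N_k^{-1/4}\le2^{-k^3/12}$.
\end{proof}

\begin{proof}[Proof of the upper bounds]
If $\{f\ge\ell\}$ contains a $k$-path starting in $Q$, then $X_k(Q)=\ell-\ell'$. Suppose that
\begin{equation}\label{eq:small}
m_k\le\frac{\ell-\ell'}{2}\quad\text{for all }k.
\end{equation}
Then Theorem \ref{thm:conc} and Lemma \ref{lem:mass} give
\begin{equation}\label{eq:pi}
\pi_\ell(r_k)\le\exp\big(-c(\ell-\ell')^2I(N_k)\big).
\end{equation}

First take $\ell'=0$ and $r_0=1$. Then $m_0$ is bounded independently of $\ell$, and by Proposition \ref{prop:mean} so is $\sup_km_k$. Thus \eqref{eq:small} holds for large $\ell$, and \eqref{eq:pi} shows that $\ell_*<\infty$.

Now let $\ell>\ell'>\ell_*$. Choose $k_0$ so that the increments in Proposition \ref{prop:mean} with $k>k_0$ sum to at most $(\ell-\ell')/4$. The leaves of all $k$-paths starting in $Q$ start in $O(N_k^d)$ cubes of side $r_0$. Hence for $k\le k_0$,
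$$m_k\le C(k_0)\,m_0\le C(k_0)(\ell-\ell')\pi_{\ell'}(r_0).$$
As $\ell'>\ell_*$, we can fix $r_0$ for which this is at most $(\ell-\ell')/4$. Then \eqref{eq:small} holds for every admissible sequence $(b_k)$.

Let $R$ be large. Start with $b_k=2^{k^2}$, and let $n$ be the last index with $r_n\le R-1$. Increase $b_n$ as far as possible subject to $r_n\le R-1$. Then $b_n\le2^{6n^2}$ and $r_n\ge(R-1)/2$, so $N_n\approx R/r_0$. A path from $B(0,1)$ to $\partial B(0,R)$ begins with an $n$-path, which starts in one of $2^d$ cubes. By \eqref{eq:pi},
$$\theta_\ell(R)\le2^d\pi_\ell(r_n)\le\exp\big(-c_\ell I(R)\big).$$
For $d=2$ this covers every $\ell>0$. The probability of crossing $[0,R]^2$ is at most $(R+1)\theta_\ell(R)$, so it obeys a bound of the same form.
\end{proof}

\section{Positive waves on long curves}\label{sec:lower}
In this section we prove Theorem \ref{thm:curve} and then the lower bounds. Until the last paragraph, $d\in\{2,3\}$.

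We first construct a single beam. Its parameters are a length $L$, a width $\rho$, a distance $\Lambda$ at which it starts to disperse, and an energy $E$. They are related by
\begin{equation}\label{eq:param}
\begin{array}{llll}
L^{1/2}\le\rho\le L,&\Lambda=\rho^2,&E=\rho&\quad\text{if }d=2,\\[2pt]
\rho=L^{1/4},&\Lambda=L,&E=L/\log L&\quad\text{if }d=3.
\end{array}
\end{equation}
In the coordinates $x=ue+y$ of \S\ref{sec:spec}, let
$$W(x)=\left(1+\frac{|u|}{\Lambda}\right)^{-\frac{d-1}{2}}\left(1+\frac{\rho|y|}{\Lambda+|u|}\right)^{-400}.$$

\begin{prop}[Beams]\label{prop:beam}
For all large $L$ there are an envelope $A$ of the form \eqref{eq:A} and a curve $\gamma(s)=se+v(s)$, $|s|\le L$, with
$$v(s)\in e^\perp,\qquad|v|\lesssim L^{1/3},\qquad|v'|\lesssim L^{-1/4},$$
such that the following hold.
\begin{enumerate}[(i).]
\item $|A(x)-1|\le1/100$ whenever $\dist(x,\gamma)\le\rho$.
\item $\dist(A(x),[0,1])\le1/100$ for all $x\in\R^d$.
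\item $A^*(0)\lesssim E$.
\item $|A(x)|+E^{-1}|A^*(x)|\lesssim(\log L)^2W(x)$ for all $x\in\R^d$.
\end{enumerate}
\end{prop}

\begin{proof}
We take $A=n^{-1}\sum_{k=1}^nA_k$. The envelope $A_k$ has width $w_k$, and consecutive widths differ by a large constant factor $T$. We will attach a distance $r$ to each point $x$. We say that $x$ is \emph{inside} at scale $k$ if $r\le T^{-1/2}w_k$, and \emph{outside} if $r\ge T^{1/2}w_k$. For each $x$ there is at most one scale at which it is neither. Below, $o(1)$ denotes a quantity that is uniformly small when $T$ is large and $L$ is then large in terms of $T$.

\emph{The case $d=2$.} Let $v=0$, $n=1000$, $w_k=T^k\rho$ and $r=|u|^{1/2}+|y|$. Choose $\psi\ge0$ with integral $1$, and set
$$A_k(x)=\Psi_{w_k}\big(u/w_k^2,\ y/w_k\big).$$
Then $|A_k|\le1$ everywhere and $A_k=1+o(1)$ inside. By Lemma \ref{lem:phase}(i), $A_k=o(1)$ outside. This gives (ii). A point within $\rho$ of $\gamma$ has $r\le3\rho$, so it is inside at every scale, which gives (i). Finally, the amplitude of $A$ is $a(\xi)=\rho\,\widetilde\psi(\rho\xi)$ for a fixed $\widetilde\psi\in C_c^\infty$. So (iii) and (iv) follow from \eqref{eq:A}, \eqref{eq:Astar} and Lemma \ref{lem:phase}(i) with $w=\rho$.

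\emph{The case $d=3$.} Identify $e^\perp$ with $\mathbb C$. Let $w_k=T^{-k}L^{1/3}$, and let $n$ be the last index with $w_n\ge T\rho$. Then $n\approx\log L$. Put $\nu_k=1-\sqrt{1-w_k^{-2}}\le w_k^{-2}$, and define for $s\in\R$
$$v_k(s)=\sum_{j=1}^kw_je^{i\nu_js},\qquad v_0=0,\qquad v=v_n,\qquad r=|y-v(u)|.$$
The stated bounds on $v$ and $v'$ hold, and
\begin{equation}\label{eq:slow}
|v_{k-1}'|\le\frac{2}{Tw_k},\qquad|v-v_k|\le\frac{2w_k}{T}.
\end{equation}

Fix a small $\delta>0$, chosen before $T$. Let $0\le\beta\le1$ be smooth and supported in $[1-\delta,1+\delta]$, with $\beta(1)=1$. With $J_1$ the Bessel function, set
$$\psi(\xi)=\frac{\beta(|\xi|)}{4\pi^2iJ_1(1)}\,\frac{\xi}{|\xi|}.$$
Fourier inversion in the variable $|\xi|^2/2$ gives
\begin{equation}\label{eq:bessel}
\int_\R e^{i\tau/2}\Psi_\infty(\tau,\eta)\,d\tau=2\pi\int_{|\xi|=1}\psi(\xi)e^{i\xi\cdot\eta}\,|d\xi|=\frac{J_1(|\eta|)}{J_1(1)}\,\frac{\eta}{|\eta|}.
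\end{equation}
Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Write $w=w_k$, and let $A_k$ be the envelope with amplitude
$$a_k(\xi)=\psi(w\xi)\int\chi(s/L)\,e^{i(\Omega(\xi)-\nu_k)s-i\xi\cdot v_{k-1}(s)}\,ds.$$
Substituting $s=u-w^2\tau$, we obtain
\begin{align}
A_k(x)&=\frac1{w^2}\int\chi(s/L)e^{-i\nu_ks}\,\Psi_w\Big(\frac{u-s}{w^2},\frac{y-v_{k-1}(s)}{w}\Big)\,ds\label{eq:Ak1}\\
&=e^{-i\nu_ku}\int\chi\Big(\frac{u-w^2\tau}{L}\Big)e^{iw^2\nu_k\tau}\,\Psi_w(\tau,\eta(\tau))\,d\tau,\label{eq:Ak2}
\end{align}
where $\eta(\tau)=(y-v_{k-1}(u-w^2\tau))/w$. By \eqref{eq:slow}, $|\eta(\tau)-\eta(0)|\le2|\tau|/T\le\delta|\tau|$.

Let $Y=|\eta(0)|$. The point $(\tau,\eta(\tau))$ can lie in the cone of Lemma \ref{lem:phase}(ii) only if $\big|Y-|\tau|\big|\le3\delta|\tau|$. For large $Y$, these values of $\tau$ contribute at most $C\delta$ to \eqref{eq:Ak2}, with $C$ absolute. For the other values of $\tau$ the integrand is $O_\delta((1+|\tau|+Y)^{-2})$. It follows that $|A_k|\lesssim_\delta1$ everywhere. If $x$ is outside, then $Y\ge T^{1/2}-2$, and so
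$$|A_k(x)|\le C\delta+o(1).$$
If $x$ is inside, then $\eta(0)=e^{i\nu_ku}+o(1)$ by \eqref{eq:slow}, and the integrand in \eqref{eq:Ak2} is $O_\delta((1+|\tau|)^{-2})$. As $L\to\infty$, we have $w^2/L\to0$, $w^2\nu_k\to1/2$ and $\Psi_w\to\Psi_\infty$ locally uniformly. Therefore \eqref{eq:bessel} gives
$$A_k(x)=\chi(u/L)+o(1).$$
Averaging over $k$ proves (ii), for $\delta$ small. A point within $\rho$ of $\gamma$ has $|u|\le2L$ and $r\le2\rho$. It is inside at every scale, which proves (i).

For $|s|\le3L$ we have $w^2+|u-s|\lesssim L+|u|$. Also $w\ge\rho$ and $\rho|v_{k-1}|\lesssim L$. So \eqref{eq:Ak1} and Lemma \ref{lem:phase}(i) give
\begin{equation}\label{eq:Akdecay}
|A_k(x)|\lesssim\Big(1+\frac{\rho|y|}{L+|u|}\Big)^{-400}\int_{-3L}^{3L}\frac{ds}{w^2+|u-s|}\lesssim(\log L)\,W(x).
\end{equation}
The amplitudes $a_k$ have disjoint supports, so $A^*=n^{-2}\sum_kA_k^*$. Expanding $|a_k|^2$ in \eqref{eq:Astar} gives
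$$|A_k^*(x)|\lesssim\frac1{w^2}\int_{-3L}^{3L}\int_{-3L}^{3L}\Big|\widetilde\Psi_w\Big(\frac{u-s+s'}{w^2},\frac{y-v_{k-1}(s)+v_{k-1}(s')}{w}\Big)\Big|\,ds\,ds',$$
where $\widetilde\Psi_w$ is defined with $|\psi|^2\sqrt{1-|\xi|^2/w^2}$ in place of $\psi$. As in \eqref{eq:Akdecay}, this is $O(L(\log L)W(x))$, and (iv) follows. At $x=0$, the argument $(\tau,\eta)$ of $\widetilde\Psi_w$ satisfies $|\eta|\le\delta|\tau|$, so it lies outside the cone for $\tau\ne0$. Hence $A_k^*(0)\lesssim L$ and $A^*(0)\lesssim L/n$, which is (iii).
\end{proof}

We next assemble three generations of beams. Let $e_0,e_1,e_2$ be unit vectors in the plane of the first two coordinates, with $e_0$ the first coordinate vector and $e_0+e_1+e_2=0$. Write $\phi_j(x)=e_j\cdot x$. Set
$$L_0=R,\qquad L_1=\rho_0/100,\qquad L_2=\rho_1/100,$$
where
$$(\rho_0,\rho_1,\rho_2)=(R^{3/4},R^{1/2},R^{1/4})\ \text{ if }d=2,\qquad\rho_j=L_j^{1/4}\ \text{ if }d=3.$$
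These choices satisfy \eqref{eq:param}. From now on $A_j,\gamma_j,\Lambda_j,E_j,W_j$ denote the objects of Proposition \ref{prop:beam} for the direction $e_j$, length $L_j$ and width $\rho_j$.

Define the sets of centres by $\CC_0=\{0\}$ and, for $j=1,2$,
$$\CC_j=\big\{c+\gamma_{j-1}(mL_j/10):\ c\in\CC_{j-1},\ m\in\Z,\ |m|L_j\le10L_{j-1}\big\}.$$
Then $\#\CC_j\lesssim R/L_j$. We call the curves $c+\gamma_j$ with $c\in\CC_j$ the \emph{$j$-cores}. All cores lie in the tube
$$\TT=\{x:\dist(x,\gamma_0)\le\rho_0\}.$$
The following lemma says that beams of the same generation do not interfere in $\TT$.

\begin{lemma}\label{lem:sum}
Let $j\in\{1,2\}$ and $x\in\TT$. After its largest term is removed, the sum $\sum_{c\in\CC_j}W_j(x-c)$ is $O(R^{-1/64})$.
\end{lemma}

\begin{proof}
Write $x-c=ue_j+y$. In all cases $\rho_j\gtrsim R^{1/64}$, so the terms with $|y|>\rho_j^{-1/2}(\Lambda_j+|u|)$ have sum $O(R^{-2})$. We therefore consider only the terms with
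\begin{equation}\label{eq:cone}
|y|\le\rho_j^{-1/2}(\Lambda_j+|u|).
\end{equation}
Let $t$ be the coordinate perpendicular to $e_j$ in the plane of $e_0,e_1,e_2$. Along an $i$-core with $i\ne j$, the function $t$ is monotone and $|dt/ds|\ge1/2$.

Consider the centres lying on one $(j-1)$-core, and let $D$ be the distance from $x$ to that core. Their $t$-coordinates are $L_j/20$-separated, and
$$D\le|x-c|\lesssim D+|t(x-c)|\le D+|y|.$$
Together with \eqref{eq:cone}, this gives $\Lambda_j+|u|\approx\Lambda_j+D$. So each of these terms is
\begin{equation}\label{eq:one}
\lesssim\Big(1+\frac D{\Lambda_j}\Big)^{-\frac{d-1}2}\Big(1+\frac{\rho_j|t(x-c)|}{\Lambda_j+D}\Big)^{-400}.
\end{equation}
Omitting the term with the smallest $|t(x-c)|$, the others have sum
\begin{equation}\label{eq:row}
\lesssim\Big(1+\frac D{\Lambda_j}\Big)^{-\frac{d-1}2}\,\frac{\Lambda_j+D}{\rho_jL_j}.
\end{equation}
If $d=3$, this equals $1/\rho_j$. If $d=2$ and $D\lesssim L_1$, it is $O(R^{-1/4})$ for $j=1$ and $O(R^{-1/8})$ for $j=2$. For $j=1$ there is only one core to consider and $D\le100L_1$, so the lemma follows.

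Let $j=2$. The point $x$ and all centres lie within $100L_1$ of $\gamma_0$, so $|x-c|\lesssim L_1+|y|$. As $\Lambda_2\le L_1$, \eqref{eq:cone} forces $|x-c|\lesssim L_1$. Thus only a bounded number of $1$-cores contribute, and each has $D\lesssim L_1$. Distinct $1$-cores are at distance $\gtrsim L_1$ from each other, as we see from the coordinate perpendicular to $e_1$. So $D\gtrsim L_1$ for all but one of them. For those cores, \eqref{eq:one} bounds the omitted term by $C(L_1/\Lambda_2)^{-(d-1)/2}\lesssim R^{-1/8}$. Combining this with \eqref{eq:row} completes the proof.
\end{proof}

We can now define our wave:
\begin{equation}\label{eq:h}
h=-\mathrm{Re}\big(3S_0e^{i\phi_0}+2S_1e^{i\phi_1}+2S_2e^{i\phi_2}\big),\qquad S_j(x)=\sum_{c\in\CC_j}A_j(x-c).
\end{equation}
Proposition \ref{prop:beam} and Lemma \ref{lem:sum} show that, for large $R$ and $x\in\TT$,
\begin{equation}\label{eq:S}
\dist(S_j(x),[0,1])\le\frac1{50},\quad\text{and}\quad|S_j(x)-1|\le\frac1{50}\ \text{ if $x$ is within $\rho_j$ of a $j$-core}.
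\end{equation}
We also apply Lemma \ref{lem:sum} at the points $x\in\CC_j$, where the largest term is $W_j(0)$. With \eqref{eq:corr} and Proposition \ref{prop:beam}(iii)--(iv), this gives
$$\|S_je^{i\phi_j}\|^2\le\sum_{c,c'\in\CC_j}|A_j^*(c-c')|\lesssim\frac{RE_j}{L_j}.$$
Therefore,
\begin{equation}\label{eq:norm}
\|h\|^2\lesssim R^{3/4}\ \text{ if }d=2,\qquad\|h\|^2\lesssim\frac R{\log R}\ \text{ if }d=3.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
We show that $h\ge1/4$ on a long path. By \eqref{eq:norm}, the wave $4h$ then has the required properties.

\emph{Step 1: the honeycomb.} The map $x\mapsto(\phi_0,\phi_1,\phi_2)$ identifies $\R^2$ with the plane $\phi_0+\phi_1+\phi_2=0$. An \emph{edge of type $j$} is a segment, parametrised by $|s|\le\pi/3$, on which $\phi_j\equiv-2s$ and the other two phases are $\equiv\pi+s$ modulo $2\pi$. These edges form a honeycomb, whose vertices are the points where $\phi_0\equiv\phi_1\equiv\phi_2\equiv\pm2\pi/3$. The edges of types $1$ and $2$ form connected zigzag lines $Z_k$, one in each strip $|\phi_0-(2k+1)\pi|\le\pi/3$. The edges of type $0$ join $Z_{k-1}$ to $Z_k$, and recur periodically along the line $\phi_0=2\pi k$.

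For $|s|\le\pi/3$ we have $\cos2s\le\cos s$ and $\cos s\ge1/2$. Hence, if $a_0,a_1,a_2\ge0$ and $\{j,j',j''\}=\{0,1,2\}$, then on an edge of type $j$,
$$-\sum_{i=0}^2a_i\cos\phi_i=(a_{j'}+a_{j''})\cos s-a_j\cos2s\ge(a_{j'}+a_{j''}-a_j)\cos s.$$
Let $a_0=3$ and $a_1,a_2\in[0,2]$. The right side is at least $1/2$ for $j=1,2$. If $a_1=a_2=2$, it is also at least $1/2$ for $j=0$. The errors in \eqref{eq:S} change $h$ by at most $7/50$. We conclude that $h(x)\ge1/4$ for $x\in\TT$ in each of the following cases, where $\bar x$ is the projection of $x$ to $\R^2$.
\begin{enumerate}[(a).]
\item $\bar x$ lies on some $Z_k$.
\item $\bar x$ lies on an edge of type $0$, and $x$ is within $\rho_2$ of a $2$-core.
\end{enumerate}
In case (b) we used that $x$ is then also within $2L_2+\rho_2\le\rho_1$ of a $1$-core.

\emph{Step 2: the path.} Let $j\in\{1,2\}$. As $e_0\cdot e_j=-1/2$, on the $j$-core with centre $c$ the function $\phi_0$ takes every value within $L_j/3$ of $\phi_0(c)$. Every point of a $(j-1)$-core is within $L_j/5$ of $\CC_j$. Since $\phi_0(\gamma_0(s))=s$, it follows that $\phi_0$ takes every value in $[-R,R]$ on the union of the $2$-cores.

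For each integer $k$ with $|2\pi k|\le R$, choose a point $p_k$ on a $2$-core with $\phi_0(p_k)=2\pi k$. It is within $3L_1$ of $\gamma_0$, and hence within $10L_1$ of $o_k=\gamma_0(2\pi k)$. Choose an edge $H_k$ of type $0$ that joins $Z_{k-1}$ to $Z_k$ and lies at bounded distance from $\bar p_k$. Choose also a point $q_k\in Z_k$ with $|q_k-\bar o_k|=30L_1$.

Define $\Gamma:[0,1]\to\R^2$ as follows. For successive $k$, it crosses $H_k$, follows $Z_k$ to $q_k$, pauses there, and follows $Z_k$ to $H_{k+1}$. It stops after crossing the last $H_k$. If $d=2$, then $\Gamma\subset\TT$, and $h\ge1/4$ on $\Gamma$ by (a) and (b).

If $d=3$, let $z_k$ be the third coordinate of $p_k$. Let $z(t)$ equal $z_k$ while $\Gamma$ crosses $H_k$, and let it change only during the pauses, moving linearly from $z_k$ to $z_{k+1}$ at $q_k$. Every point of the path $t\mapsto(\Gamma(t),z(t))$ is within $50L_1$ of some $o_k$. Again $h\ge1/4$ on this path by (a) and (b).

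In both cases $\phi_0$ increases by at least $2R-4\pi$ between the endpoints.
\end{proof}

The detours to the points $q_k$ were not needed for Theorem \ref{thm:curve}. We use them below to avoid a further logarithmic loss in dimension three.

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:plane} and \ref{thm:higher}]
Fix $\ell\in\R$. Let $\mathcal E$ be the set of continuous functions $g$ for which $\{g>\ell\}$ contains a path that starts in $B(0,3R)$ and ends at distance at least $R+1$ from its start. Covering $B(0,3R)$ by unit balls and using stationarity, we have
\begin{equation}\label{eq:cover}
\theta_\ell(R)\gtrsim R^{-d}\,\PP(f\in\mathcal E).
\end{equation}

\emph{The case $d=2$.} By Theorem \ref{thm:conc} and a covering by unit balls, $|f|<C\sqrt{\log R}$ on $B(0,3R)$ with probability at least $1/2$. Let $M=4(|\ell|+C\sqrt{\log R})$. On this event $f+Mh>\ell$ along $\Gamma$. By \eqref{eq:CM} and \eqref{eq:norm},
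$$\PP(f>\ell\text{ on }\Gamma)\ge\tfrac14\exp\big(-M^2\|h\|^2\big)\ge\exp\big(-C_\ell R^{3/4}\log R\big).$$
Together with \eqref{eq:cover}, this bounds $\theta_\ell(R)$. The path $\Gamma$ stays within $R^{3/4}$ of the first axis, so it crosses the square $[-R/2,R/2]^2$ from left to right. This bounds the crossing probability.

\emph{The case $d=3$.} Fix $b>\max\{\ell_*,0\}$. Apply the upper bound of Section \ref{sec:upper} to $-f$, and recall that $\rho_2\gtrsim R^{1/64}$. A union bound shows that, with probability at least $1/2$,
\begin{equation}\label{eq:good}
\{f\le-b\}\text{ contains no path of diameter }\rho_2/2\text{ starting in }B(0,3R).
\end{equation}
Let $M=4(|\ell|+b+1)$, which does not depend on $R$. We claim that \eqref{eq:good} implies $f+Mh\in\mathcal E$. The lower bound then follows from \eqref{eq:CM}, \eqref{eq:norm} and \eqref{eq:cover}.

Define $\Phi(t,\zeta)=(\Gamma(t),\zeta)$ on the rectangle $[0,1]\times[-R,R]$, and let $G=(f+Mh)\circ\Phi$. By planar duality on a fine triangulation, either $\{G>\ell\}$ contains a path from left to right, or $\{G<\ell+1\}$ contains a path from bottom to top. In the first case the image of the path under $\Phi$ proves the claim.

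In the second case the path meets the graph of $z$, say at $(t_0,z(t_0))$. As $|z|\lesssim R^{1/3}$, we can follow it from there until its image under $\Phi$ has diameter $\rho_2/2$. This image lies in $\TT$, and we check that $h\ge1/4$ on it. Let $(t,\zeta)$ be a point of this subpath. If $\Gamma(t)$ lies on some $Z_k$, then (a) applies. Otherwise $\Gamma(t)\in H_k$ for some $k$. The points $q_{k-1}$ and $q_k$ are at distance more than $L_1>\rho_2$ from $H_k$, so $\Gamma$ makes no pause between the times $t_0$ and $t$. Hence $z(t_0)=z_k$ and $|\zeta-z_k|\le\rho_2/2$. Thus $\Phi(t,\zeta)$ is within $\rho_2$ of $p_k$, and (b) applies.

On the image of the subpath we therefore have $f<\ell+1-M/4\le-b$. This contradicts \eqref{eq:good} and proves the claim.

\emph{The case $d\ge4$.} Here a straight path suffices. Let
$$h(x)=R\int_{|\omega_1|\le1/R}e^{i\omega\cdot x}\,d\mu(\omega).$$
This function is real and $\|h\|^2\lesssim R$. Also $h\ge c$ on the segment $[0,R]$ of the first axis. Choose $b$ so that $|f|\le b$ on a unit segment with probability at least $1/2$. The Gaussian correlation inequality \cite{Ro} states that symmetric convex events are positively correlated under a centred Gaussian measure. It shows that $|f|\le b$ on the whole segment with probability at least $2^{-R-1}$. Applying \eqref{eq:CM} to $c^{-1}(|\ell|+b)h$ gives $\theta_\ell(R)\ge e^{-C_\ell R}$.
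\end{proof}

\end{document}
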